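\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{kitai}{Kitai's Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{f^{-1}(\mathcal{B})=_{\mathrm{ess}}\mathcal{B}}
\DeclareMathOperator{\card}{card}

\title{The Failure of Kitai's Criterion for Mixing Composition Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomes and Grosse-Erdmann constructed a mixing composition operator on $L^p$ that fails Kitai's Criterion. We show that every mixing composition operator on $L^p$ becomes such an example after an equivalent change of measure, unless the measure is purely atomic. For invertible non-atomic systems the new measure can be chosen so that, for every $\varphi\neq0$ and every $\alpha>1$, only $O(\log R\,(\log\log R)^\alpha)$ integers $|n|\leq R$ satisfy $\|T_f^n\varphi\|\leq R$. No mixing composition operator achieves this with $\alpha=1$, and we determine all possible rates. We also characterize Kitai's Criterion without assuming invertibility, and we construct a mixing, chaotic and frequently hypercyclic composition operator for which every vector is recurrent.
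\end{abstract}
\maketitle

\section{Introduction}

Since Kitai's thesis \cite{Kitai} of 1982, the usual way to prove that a linear operator has a dense orbit has been to find many forward and backward orbits that tend to zero; the books \cite{BMbook} and \cite{GP} contain numerous instances. This paper asks how far a mixing operator can be from having such orbits. An operator $T$ on a real or complex Banach space $\X$ is called:
\begin{itemize}
\item \textit{mixing} if, for all non-empty open sets $U,V\subseteq\X$, the set $T^n(U)$ meets $V$ for all large $n$;
\item \textit{chaotic} if it has a dense orbit and its periodic points are dense;
\item \textit{frequently hypercyclic} if some orbit visits each non-empty open set at a set of times of positive lower density.
\end{itemize}
A vector $x$ is \textit{recurrent} for $T$ if $T^{n_k}x\to x$ for some sequence $n_k\to\infty$.

We use the setting of Bayart, Darji and Pires \cite{BDP} in the form given to it by Gomes and Grosse-Erdmann \cite{GG}. A \textit{measurable system} $(X,\B,\mu,f)$ consists of a $\sigma$-finite measure space with $\mu\neq0$ and a measurable map $f:X\to X$ under which null sets have null preimages. It is \textit{invertible} if $f$ is bijective and $f^{-1}$ is a map of the same kind. The composition operator $T_f\varphi=\varphi\circ f$ is assumed to act boundedly on a Banach space $\X\subseteq L^0_\mu(X)$ with the following properties:
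\begin{enumerate}
\item[(H1)] $\chi_A\in\X$ whenever $\mu(A)<\infty$;
\item[(H2)] these functions span a dense subspace of $\X$;
\item[(C1)] $\mu(\{|\varphi|\geq1\})\to0$ as $\|\varphi\|\to0$;
\item[(C2)] $\|\chi_A\|\to0$ as $\mu(A)\to0$.
\end{enumerate}
For these forms of (C1) and (C2) see \cite[Section 2]{GG}. The main examples are the spaces $L^p(\mu)$, where always $1\leq p<\infty$. On them $T_f$ is bounded exactly when $\mu\circ f^{-1}\leq C\mu$ for some $C$, and then $\|T_f\|^p$ is the least such $C$.

We write $\ess$ if every measurable set agrees, up to a null set, with the preimage of a measurable set, and $\mu^*$ denotes outer measure. The \textit{Mixing Runaway Condition} is the following:
\begin{enumerate}
\item[(MRC)] \textit{Each $A\in\B$ of finite measure has measurable subsets $B_n$, $n\geq1$, with
\[
\mu(A\setminus B_n)\to0,\qquad \mu(f^{-n}(B_n))\to0\qquad\text{and}\qquad\mu^*(f^n(B_n))\to0.
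\]}
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{BDP}, \cite[Theorem 2.12]{GG}}]\label{t:mix}
Under \emph{(H1)}, \emph{(H2)}, \emph{(C1)} and \emph{(C2)}, the operator $T_f$ is mixing if and only if $\ess$ and \emph{(MRC)} holds.
\end{theorem}

An operator is said to satisfy Kitai's Criterion if it fulfils the hypothesis of the next statement, in which separability plays no role.

\begin{kitai}
Suppose that there are dense sets $\X_0,\mathcal{Y}_0\subseteq\X$ and a map $S:\mathcal{Y}_0\to\mathcal{Y}_0$ with $T^nx\to0$, $S^ny\to0$ and $TSy=y$ for all $x\in\X_0$ and $y\in\mathcal{Y}_0$. Then $T$ is mixing.
\end{kitai}

Answering a question of Shapiro, Grivaux \cite{Gr05} found mixing operators that fail the criterion, including one with no non-zero orbit tending to zero. Menet and Papathanasiou \cite{MP} gave further examples among generalized shifts. The work closest to ours is \cite{GG}. There the criterion is characterized for invertible systems, and the main result \cite[Theorem 3.5]{GG} exhibits one dissipative system whose composition operator on $L^p$ is mixing and fails the criterion. In that example a dense set of forward orbits tends to zero, while no non-zero backward orbit does.

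Later work has concentrated on odometers, whose study began in \cite{BDDD}. Darji, Gomes and Var\~ao \cite{DGV} obtained a mixing, chaotic and distributionally chaotic composition operator that fails the Frequent Hypercyclicity Criterion for $p\geq2$. Bayart and Matheron \cite{BM26} obtained, among many other examples, odometer operators that are mixing, chaotic and frequently hypercyclic. In another direction, Choe and Ju \cite{CJ} extended Theorem \ref{t:mix} to Furstenberg families.

We determine on which systems Kitai's Criterion can fail, and by how much. To measure the failure, put
\[
\cN(\varphi,R)=\card\{n\in\Z:|n|\leq R,\ \|T_f^n\varphi\|\leq R\}
\]
when $T_f$ is invertible. For arbitrary $T_f$, let $\cN^+(\varphi,R)$ be the same count restricted to $n\geq0$. An orbit tending to zero has $\cN^+(\varphi,R)\sim R$. On the other hand, the order $\log R$ is unavoidable for any bounded operator, even for $2I$. Our main result, Theorem \ref{t:main}, implies that every invertible non-atomic system with a mixing composition operator carries an equivalent measure $\nu$ for which $T_f$ is invertible and mixing on $L^p(\nu)$ and
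\begin{equation}\label{e:intro}
\cN(\varphi,R)=O\big(\log R\,(\log\log R)^{\alpha}\big)\qquad\text{for all $\varphi\neq0$ and all $\alpha>1$}.
\end{equation}
In particular, every non-zero orbit tends to infinity in both directions outside a set of times of density zero. No mixing composition operator on an $L^p$-space satisfies \eqref{e:intro} with $\alpha=1$.

Section \ref{s:comp} contains preliminaries, and Section \ref{s:kitai} removes invertibility from the characterization of Kitai's Criterion. In Section \ref{s:escape} we prove the main result. We deduce, for possibly non-invertible systems, that mixing implies Kitai's Criterion for all equivalent measures exactly in the purely atomic case (Theorem \ref{t:dich}). Section \ref{s:diss} gives an integral test for the rates that can replace the one in \eqref{e:intro} (Theorem \ref{t:rates}). In Section \ref{s:odo} the criterion fails for the opposite reason: we construct a mixing, chaotic and frequently hypercyclic composition operator over a probability space all of whose vectors are recurrent (Theorem \ref{t:rec}).

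\section{Composition Operators}\label{s:comp}

Throughout, $m$ is a probability measure equivalent to $\mu$. Relations between measurable sets are understood modulo null sets. We often use that $m(E_n)\to0$ implies $\lambda(E_n)\to0$ for every finite measure $\lambda\ll m$.

Let $B\in\B$ and $n\geq0$. The sets $C\in\B$ with $B\subseteq f^{-n}(C)$ are stable under countable intersections. Minimizing $m(C)$, we therefore find a smallest one. We call it the \textit{essential image} $f^n[B]$, so that
\begin{equation}\label{e:adj}
f^n[B]\subseteq C\iff B\subseteq f^{-n}(C).
\end{equation}
By \eqref{e:adj}, essential images commute with countable unions, and $f^k[f^n[B]]=f^{k+n}[B]$.

\begin{lemma}\label{l:image}
Let $B\in\B$.

\emph{(a)} We have $\mu(f^n[B])\leq\mu^*(f^n(B))$ for all $n\geq0$. After a null set is removed from $B$, equality holds for all $n$.

\emph{(b)} If $\ess$, then $f^{-1}(f[B])=B$, and disjoint sets have disjoint essential images.

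\emph{(c)} If $f[X]=X$, then $f[f^{-1}(B)]=B$.
\end{lemma}

\begin{proof}
(a) The inequality follows from \eqref{e:adj}. For equality, fix representatives of the sets $f^n[B]$ and pass to $B\cap\bigcap_nf^{-n}(f^n[B])$.

(b) Write $B=f^{-1}(C)$. Then $f[B]\subseteq C$, so $B\subseteq f^{-1}(f[B])\subseteq B$. Also $f[X\setminus B]\subseteq X\setminus C$.

(c) The sets $f[f^{-1}(B)]\subseteq B$ and $f[f^{-1}(X\setminus B)]\subseteq X\setminus B$ have union $f[X]=X$.
\end{proof}

By (a) we may replace $\mu^*(f^n(B_n))$ by $\mu(f^n[B_n])$ in (MRC), and we shall do so.

We call the system \textit{essentially invertible} if $\ess$ and $f[X]=X$. In that case we put $f^{-n}[B]=f^{-n}(B)$ for $n\geq1$. By Lemma \ref{l:image}, the maps $B\mapsto f^n[B]$, $n\in\Z$, form a group of automorphisms of $\B$ modulo null sets. For a measure $\lambda\ll m$ we define the measures $(\lambda\circ f^n)(B)=\lambda(f^n[B])$ and the numbers
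\[
\rho_n(\lambda)=\inf_{E\in\B}\big(m(X\setminus E)+\lambda(f^{-n}[E])\big),\qquad n\in\Z.
\]
The number $\rho_n(\lambda)$ increases with $\lambda$. Intersecting almost optimal sets gives
\begin{equation}\label{e:subadd}
\rho_n\Big(\sum_{s=1}^\infty\lambda_s\Big)\leq\sum_{s=1}^\infty\rho_n(\lambda_s).
\end{equation}

Borrowing a term from non-singular ergodic theory (see \cite{DS}), we say that a measurable system satisfies the \textit{Zero Type Condition} if the following holds:
\begin{enumerate}
\item[(ZTC)] \textit{There are $E_n\in\B$, $n\geq1$, with $m(X\setminus E_n)\to0$ and $m(f^{-n}(E_n))\to0$.}
\end{enumerate}
This condition depends only on $f$ and on the null sets of $\mu$.

\begin{lemma}\label{l:zero}
For every measurable system, \emph{(MRC)} implies \emph{(ZTC)}. For an essentially invertible system we also have the following.

\emph{(a)} If \emph{(ZTC)} holds and $\lambda\ll m$ is finite, then $\rho_n(\lambda)\to0$ as $|n|\to\infty$.

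\emph{(b)} If $\nu$ is $\sigma$-finite and equivalent to $\mu$, and $\rho_n(\nu)\to0$ as $|n|\to\infty$, then \emph{(MRC)} holds for $\nu$.
\end{lemma}

\begin{proof}
For the first claim, apply (MRC) to sets $A_k$ of finite measure with $m(A_k)\to1$ and diagonalize.

(a) For $n\geq1$, test $\rho_n$ on $E_n$. Test $\rho_{-n}$ on $E=X\setminus f^{-n}(E_n)$, for which $f^n[E]=X\setminus E_n$.

(b) Choose sets $F_n$ with $m(X\setminus F_n)+\nu(f^{-n}[F_n])\to0$ as $|n|\to\infty$. If $\nu(A)<\infty$, then $\nu|_A$ is finite and $\nu|_A\ll m$. Hence the sets $B_n=A\cap F_n\cap F_{-n}$ are as required.
\end{proof}

\section{Kitai's Criterion}\label{s:kitai}

We extend the \textit{Kitai Runaway Condition} of \cite{GG} to arbitrary systems:
\begin{enumerate}
\item[(KRC)] \textit{For each $\eps>0$, each $A\in\B$ of finite measure has a measurable subset $B$ with
\[
\mu(A\setminus B)<\eps,\qquad\mu(f^{-n}(B))\to0\qquad\text{and}\qquad\mu(f^n[B])\to0.
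\]}
\end{enumerate}
By Lemma \ref{l:image}(a) one could equally write $\mu^*(f^n(B))\to0$. For invertible systems the next result is \cite[Theorem 3.4]{GG}. We follow the scheme of that proof, with essential images in place of an inverse of $f$.

\begin{theorem}\label{t:kitai}
Let $(X,\B,\mu,f)$ be any measurable system, and assume \emph{(H1)}, \emph{(H2)}, \emph{(C1)} and \emph{(C2)}. Then these assertions are equivalent:
\begin{itemize}
\item[(a)] Kitai's Criterion holds for $T_f$;
\item[(b)] $\ess$ and \emph{(KRC)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Then $T_f$ is mixing, so $\ess$. Given $A$ and $\eps$, condition (C1) lets us choose $\varphi\in\X_0$ and $\psi\in\mathcal{Y}_0$ so close to $2\chi_A$ that
\[
B=A\cap\{|\varphi|\geq1\}\cap\{|\psi|\geq1\}
\]
satisfies $\mu(A\setminus B)<\eps$. We have $f^{-n}(B)\subseteq\{|T_f^n\varphi|\geq1\}$. Since $\psi=(S^n\psi)\circ f^n$, \eqref{e:adj} gives $f^n[B]\subseteq\{|S^n\psi|\geq1\}$. Now (C1) yields (KRC).

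Assume (b). Let $\mathcal{R}$ be the family of those $B\in\B$ for which $\mu(f^{-n}(B))\to0$, $\mu(f^n[B])\to0$, and $\mu(f^n[B])<\infty$ for all $n\geq0$. This family is stable under measurable subsets and finite unions. By Lemma \ref{l:image}(b) it is also stable under $B\mapsto f[B]$.

The set $B$ in (KRC) can be taken in $\mathcal{R}$. Indeed, $\mu(f^n[B])$ is finite for all $n$ beyond some $N$, and we may replace $B$ by $B\cap\bigcap_{n=1}^Nf^{-n}(F)$, where $F$ is a sufficiently large set of finite measure. By (H2) and (C2), the space $\X_0=\mathcal{Y}_0=\operatorname{span}\{\chi_B:B\in\mathcal{R}\}$ is therefore dense.

For $\varphi\in\X_0$ define the finite sum
\[
S\varphi=\sum_{a\neq0}a\,\chi_{f[\{\varphi=a\}]}\in\X_0.
\]
By Lemma \ref{l:image}(b) we have $T_fS\varphi=\varphi$, and $\{S\varphi=a\}=f[\{\varphi=a\}]$ for $a\neq0$. Hence
\[
S^n\varphi=\sum_{a\neq0}a\,\chi_{f^n[\{\varphi=a\}]}\qquad\text{and}\qquad T_f^n\varphi=\sum_{a\neq0}a\,\chi_{f^{-n}(\{\varphi=a\})}.
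\]
Both sequences tend to zero by (C2).
\end{proof}

\section{Escaping Orbits}\label{s:escape}

A \textit{gauge} is a non-decreasing function $\Phi:[1,\infty)\to[2,\infty)$; only its behaviour at infinity will matter. Let $(X,\B,\mu,f)$ be invertible. We call a $\sigma$-finite measure $\nu$ equivalent to $\mu$ \textit{$\Phi$-escaping} if, for every $1\leq p<\infty$, $T_f$ is an invertible mixing operator on $L^p(\nu)$ and
\[
\cN(\varphi,R)=O\big(\Phi(\log R)\big)\quad\text{as $R\to\infty$,}\qquad\text{for every }\varphi\in L^p(\nu)\setminus\{0\}.
\]
The implied constant may depend on $\varphi$ and $p$.

The idea of placing a large mass on small sets that sweep through the space comes from the example in \cite{GG}, where these sets are dyadic intervals. We use almost independent sets instead, so that few of them suffice to meet any given set. Statements like the next lemma are familiar consequences of Rokhlin's lemma. We give a direct proof that is valid on every measure space.

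\emph{Up to and including Proposition \ref{p:constr}, the system is essentially invertible, non-atomic and satisfies \textup{(ZTC)}.}

\begin{lemma}\label{l:indep}
Let $0<\eps<1$ and $M\in\mathbb{N}$. There is $A\in\B$ such that, for every $J\subseteq\{-M,\ldots,M\}$,
\[
\Big|m\Big(X\setminus\bigcup_{n\in J}f^n[A]\Big)-(1-\eps)^{\card J}\Big|<\eps.
\]
In particular, $m(f^n[A])<2\eps$ for $|n|\leq M$.
\end{lemma}

\begin{proof}
Let $d\geq1$ and $m(D)>0$. We claim that $D$ has a subset $C$ of positive measure with $C\cap f^{-d}(C)=\varnothing$. Suppose not. For any measurable $C\subseteq D$, the set $C\setminus f^{-d}(C)$ is disjoint from its preimage under $f^d$, so it is null. Thus $C\subseteq f^{-d}(C)$, and by iteration $C\subseteq f^{-kd}(C)$ for all $k\geq1$. With the sets from (ZTC) we get $m(D\cap E_{kd})\leq m(f^{-kd}(E_{kd}))\to0$. The left side tends to $m(D)$, a contradiction.

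Let $\delta>0$. By the claim and non-atomicity, every set of positive measure contains a set $P$ of positive measure with
\[
P\cap f^{-d}(P)=\varnothing\quad(1\leq d\leq2M)\qquad\text{and}\qquad m(f^n[P])\leq\delta\quad(|n|\leq M).
\]
A maximal disjoint family of such sets is a countable partition $(P_k)_k$ of $X$. For $|n|\leq M$, define $\kappa_n$ almost everywhere by $\kappa_n(x)=k$ if $x\in f^n[P_k]$. For almost every $x$ the $2M+1$ indices $\kappa_n(x)$ are distinct. Moreover, for $|i|,|j|\leq M$,
\begin{equation}\label{e:coll}
(m\otimes m)(\{(x,y):\kappa_i(x)=\kappa_j(y)\})=\sum_km(f^i[P_k])\,m(f^j[P_k])\leq\delta.
\end{equation}

Let $\xi_k$ be independent random variables, equal to $1$ with probability $\eps$ and to $0$ otherwise. Let $A$ be the union of those $P_k$ with $\xi_k=1$. Then
\[
Z_J:=m\Big(X\setminus\bigcup_{n\in J}f^n[A]\Big)=\int_X\prod_{n\in J}(1-\xi_{\kappa_n(x)})\,dm(x)
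\]
has mean $(1-\eps)^{\card J}$. The integrands at $x$ and $y$ are independent unless $\kappa_i(x)=\kappa_j(y)$ for some $i,j\in J$. By \eqref{e:coll}, the variance of $Z_J$ is therefore at most $(2M+1)^2\delta$. By Chebyshev's inequality, the assertion fails for $A$ with probability at most $2^{2M+1}(2M+1)^2\delta\eps^{-2}$. This is less than $1$ for small $\delta$.
\end{proof}

Fix $0<\theta<1$. In this section the letter $C$ will now denote constants that depend only on $\theta$. For a finite measure $\lambda\ll m$ put
\[
\widehat\lambda=\sum_{i\in\Z}\theta^{|i|}\,\lambda\circ f^i.
\]
This is again a finite measure, and
\begin{equation}\label{e:hat}
\lambda\leq\widehat\lambda\ll m,\qquad\widehat\lambda\circ f^{\pm1}\leq\theta^{-1}\widehat\lambda.
\end{equation}
Choose $L\in\mathbb{N}$ with $\theta^L\leq e^{-20}$. For $s\geq1$ let
\[
R_s=\exp(2^s),\qquad\ell_s=L2^s,\qquad I_s=\{n\in\Z:2\ell_s\leq|n|\leq R_s\},\qquad\sigma_s=R_s^3\sum_{n\in I_s}m\circ f^n.
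\]
Then
\begin{equation}\label{e:sizes}
\card I_s\leq2R_s,\qquad\sigma_s(X)\leq2R_s^4,\qquad\theta^{\ell_s/4}\leq R_s^{-5}.
\end{equation}
The following lemma treats a single scale.

\begin{lemma}\label{l:scale}
For $s\geq1$ and $0<\eps<1$ there is a measure $\lambda\leq\sigma_s$ such that:
\begin{itemize}
\item[(a)] $\rho_j(\widehat\lambda)\leq C(2^s\eps+R_s^{-1})$ for all $j\in\Z$;
\item[(b)] if $m(B)\geq2\eps+4R_s^{-1}$, then
\[
\card\{n\in I_s:\lambda(f^{-n}[B])\leq R_s\}\leq\frac1\eps\log\frac2{m(B)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:zero}(a) there is an integer $N\geq R_s$ with $\rho_j(\widehat{\sigma_s})\leq R_s^{-1}$ for $|j|>N$. Take $A$ from Lemma \ref{l:indep} with $M=N+\ell_s$, and put $\lambda(B)=\sigma_s(A\cap B)$.

(a) For $|j|>N$ it suffices to note that $\widehat\lambda\leq\widehat{\sigma_s}$. For $|j|\leq N$ let
\[
E=X\setminus\bigcup_{|i|\leq\ell_s}f^{j-i}[A].
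\]
Then $m(X\setminus E)\leq2\eps(2\ell_s+1)$, and $A\cap f^{i-j}[E]=\varnothing$ for $|i|\leq\ell_s$. By \eqref{e:sizes},
\[
\widehat\lambda(f^{-j}[E])=\sum_{i\in\Z}\theta^{|i|}\sigma_s(A\cap f^{i-j}[E])\leq\sigma_s(X)\sum_{|i|>\ell_s}\theta^{|i|}\leq CR_s^{-1}.
\]

(b) Let $J$ be the set to be counted. For $n\in J$,
\[
R_s\geq\sigma_s(A\cap f^{-n}[B])\geq R_s^3\,m(f^n[A]\cap B).
\]
Since $\card J\leq2R_s$, it follows that
\[
m(B)\leq\sum_{n\in J}m(f^n[A]\cap B)+m\Big(X\setminus\bigcup_{n\in J}f^n[A]\Big)\leq\frac2{R_s}+(1-\eps)^{\card J}+\eps.
\]
Hence $m(B)/2\leq\exp(-\eps\card J)$.
\end{proof}

We now add up the scales. Given a gauge $\Phi$, define for $s\geq0$
\[
a_s=\frac{2^s}{\Phi(2^s)},\qquad\eps_s=\sum_{k=0}^s\frac{4^{-k}}{\Phi(2^{s-k})}\in(0,1),\qquad b_s=2^s\eps_s=\sum_{k=0}^s2^{-k}a_{s-k}.
\]
Since $\Phi$ is monotone,
\begin{equation}\label{e:cond}
\frac{a_{s+1}}2\leq\int_{2^s}^{2^{s+1}}\frac{du}{\Phi(u)}\leq a_s.
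\end{equation}
For $s\geq1$ let $\lambda_s$ be given by Lemma \ref{l:scale} with $\eps=\eps_s$, and put
\[
\nu=\widehat m+\sum_{s\geq1}\widehat{\lambda_s}.
\]

\begin{proposition}\label{p:constr}
Suppose that
\begin{equation}\label{e:hyp}
\sup_sa_s<\infty,\qquad\sum_s\rho_0(\widehat{\lambda_s})<\infty\qquad\text{and}\qquad\lim_{|j|\to\infty}\sum_s\rho_j(\widehat{\lambda_s})=0.
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\nu$ is $\sigma$-finite and equivalent to $\mu$, $\nu\circ f^{\pm1}\leq\theta^{-1}\nu$, and $\rho_j(\nu)\to0$ as $|j|\to\infty$;
\item[(b)] whenever $m(B)>0$ and $\beta\geq1$,
\[
\card\{n\in\Z:|n|\leq R,\ \nu(f^{-n}[B])\leq R^\beta\}=O\big(\Phi(\log R)\big);
\]
\item[(c)] if the system is invertible, then $\nu$ is $\Phi$-escaping.
\end{itemize}
Moreover, \eqref{e:hyp} holds whenever $\int_1^\infty du/\Phi(u)<\infty$.
\end{proposition}

\begin{proof}
(a) By \eqref{e:hat} we have $m\leq\nu\ll m$ and $\nu\circ f^{\pm1}\leq\theta^{-1}\nu$. Let $\delta>0$. By \eqref{e:subadd} and \eqref{e:hyp}, $\rho_0(\sum_{s>r}\widehat{\lambda_s})<\delta$ for some $r$. The finitely many remaining summands of $\nu$ are finite measures, so there is $E$ with $m(X\setminus E)<\delta$ and $\nu(E)<\infty$. Thus $\nu$ is $\sigma$-finite. Finally, $\rho_j(\nu)\to0$ by \eqref{e:subadd}, \eqref{e:hyp} and Lemma \ref{l:zero}(a) applied to $\widehat m$.

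(b) Fix an integer $k$ with $2^k\geq2\beta$. For large $R$ define $s$ by $2^{s-k}\leq\log R<2^{s-k+1}$. Then $R\leq R^\beta\leq R_s$ and $\eps_s^{-1}\leq4^k\Phi(\log R)$. The sequence $(b_s)$ is bounded, so $\eps_s\to0$, and Lemma \ref{l:scale}(b) applies to $B$ once $R$ is large. Since $\nu\geq\lambda_s$, the cardinality in question is at most
\[
4\ell_s+\frac1{\eps_s}\log\frac2{m(B)}\leq2^{k+2}L\log R+4^k\,\Phi(\log R)\log\frac2{m(B)}.
\]
It remains to note that $t=O(\Phi(t))$, because $(a_s)$ is bounded.

(c) By (a), $T_f$ and $T_f^{-1}$ are bounded on $L^p(\nu)$. By Lemma \ref{l:zero}(b) and Theorem \ref{t:mix}, $T_f$ is mixing. If $\varphi\neq0$, choose $c>0$ such that $B=\{|\varphi|\geq c\}$ has positive measure. Then $\|T_f^n\varphi\|^p\geq c^p\nu(f^{-n}[B])$ for all $n\in\Z$, and we apply (b) with $\beta=p+1$.

For the last assertion, \eqref{e:cond} gives $\sum_sb_s\leq2\sum_sa_s<\infty$. By Lemma \ref{l:scale}(a), the terms $\rho_j(\widehat{\lambda_s})$ have the summable majorant $C(b_s+R_s^{-1})$, which does not depend on $j$. Each term tends to zero as $|j|\to\infty$ by Lemma \ref{l:zero}(a). Dominated convergence gives \eqref{e:hyp}.
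\end{proof}

We arrive at the main result.

\begin{theorem}\label{t:main}
For an invertible measurable system $(X,\B,\mu,f)$, these assertions are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is non-atomic and \emph{(ZTC)} holds;
\item[(b)] for some $p$ and some $\sigma$-finite $\nu$ equivalent to $\mu$, $T_f$ is a mixing operator on $L^p(\nu)$ with no non-zero orbit tending to zero;
\item[(c)] for every gauge with $\int_1^\infty du/\Phi(u)<\infty$ and every $0<\theta<1$, there is a $\Phi$-escaping measure $\nu$ such that $\|T_f^{\pm1}\|\leq\theta^{-1/p}$ on each $L^p(\nu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{p:constr} shows that (a) implies (c), and (c) with $\Phi(u)=2u^2$ implies (b). Assume (b). Then (MRC) holds for $\nu$, and hence (ZTC) holds. If $A$ were an atom, it would have finite measure, and the sets $B_n$ in (MRC) would equal $A$ for large $n$. This would give $T_f^n\chi_A\to0$, contrary to (b).
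\end{proof}

\begin{example}
By Theorem \ref{t:mix} and Lemma \ref{l:zero}, assertion (a) holds for every invertible non-atomic system with a mixing composition operator. This includes conservative systems, such as the mixing odometers of \cite{BM26} and \cite{DGV}.

Take $\Phi(u)=u\log u\,(\log\log u)^2$ for large $u$. A $\Phi$-escaping measure then satisfies \eqref{e:intro}. Putting $\alpha=2$ and $R=\exp(N/\log^3N)$ there, we see that for $\varphi\neq0$ only $O(N/\log N)$ integers $|n|\leq N$ satisfy $\|T_f^n\varphi\|\leq R$. Thus $T_f$ is mixing, and yet every $\varphi\neq0$ satisfies
\[
\|T_f^n\varphi\|\geq\exp\big(|n|/\log^3|n|\big)
\]
for all $n\in\Z$ outside a set of density zero.
\end{example}

A non-invertible composition operator may have a kernel, in which case some non-zero orbits do tend to zero. For Kitai's Criterion, however, there is still a complete answer.

\begin{theorem}\label{t:dich}
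Let $(X,\B,\mu,f)$ be any measurable system for which $T_f$ is a mixing operator on $L^p(\mu)$. Then these assertions are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is purely atomic;
\item[(b)] whenever $\nu$ is $\sigma$-finite and equivalent to $\mu$, and $T_f$ is a mixing operator on $L^p(\nu)$, it satisfies Kitai's Criterion on $L^p(\nu)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{t:mix} and Lemma \ref{l:zero}, we have $\ess$, and (ZTC) holds with certain sets $E_n$.

Assume (a), and let $\nu$ be as in (b). A set of finite $\nu$-measure can be approximated from inside by a finite union $B$ of atoms. When (MRC) is applied to $B$, the sets $B_n$ equal $B$ for large $n$. So (KRC) holds for $\nu$, and Theorem \ref{t:kitai} applies.

Now assume that (a) fails. We first embed the system in an essentially invertible one. Let $W=X\setminus f[X]$, so that $f^{-1}(W)$ is null. On the disjoint union $\widetilde X=X\sqcup(W\times\mathbb{N})$ take the measure that is $m$ on $X$ and a copy of $2^{-k}m|_W$ on $W\times\{k\}$, and normalize it to a probability $\widetilde m$. Define
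\[
g=f\ \text{ on }X,\qquad g(w,1)=w,\qquad g(w,k+1)=(w,k).
\]
This is a measurable system with $g[\widetilde X]=\widetilde X$. For measurable $A\subseteq X$ and $D\subseteq W$ we have
\[
A=g^{-1}(f[A]),\qquad D\times\{1\}=g^{-1}(D),\qquad D\times\{k+1\}=g^{-1}(D\times\{k\}).
\]
Hence $g$ is essentially invertible.

For $n>K\geq1$ put $F_n=(W\times\mathbb{N})\cup\bigcap_{k=0}^KE_{n-k}$. Then $\widetilde m(F_n)\to1$ and
\[
g^{-n}(F_n)\subseteq f^{-n}(E_n)\cup\bigcup_{k=1}^K\Big(\big(W\cap f^{-(n-k)}(E_{n-k})\big)\times\{k\}\Big)\cup\bigcup_{k>K}(W\times\{k\}).
\]
So $\limsup_n\widetilde m(g^{-n}(F_n))\leq2^{-K}$. Diagonalizing in $K$, we find that $g$ satisfies (ZTC).

Let $Y$ be the non-atomic part of $\widetilde X$; by assumption $\mu(X\cap Y)>0$. Automorphisms preserve atoms, so $g^{-1}(Y)=Y$ modulo null sets. Passing to $\bigcap_{n\geq0}g^{-n}(Y)$, we may assume that $g$ maps $Y$ into itself. The system on $Y$ is essentially invertible, non-atomic and satisfies (ZTC). Let $\nu_0$ be the measure on $Y$ given by Proposition \ref{p:constr} for $\Phi(u)=2u^2$, and let
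\[
\widetilde\nu=\nu_0+\sum_{i\in\Z}\theta^{|i|}\,\widetilde m\circ g^i.
\]
This measure is $\sigma$-finite and equivalent to $\widetilde m$, and $\widetilde\nu\circ g^{-1}\leq\theta^{-1}\widetilde\nu$. On $\widetilde X$, the numbers $\rho_j$ of both summands tend to zero as $|j|\to\infty$. For the first, add $\widetilde X\setminus Y$ to the test sets; for the second, use Lemma \ref{l:zero}(a). By \eqref{e:subadd} and Lemma \ref{l:zero}(b), $g$ satisfies (MRC) for $\widetilde\nu$.

Let $\nu$ be the restriction of $\widetilde\nu$ to $X$. For $B\subseteq X$ and $n\geq0$ we have $f^{-n}(B)\subseteq g^{-n}(B)$ and $f^n[B]=g^n[B]$. Hence $T_f$ is bounded on $L^p(\nu)$ and (MRC) holds for $\nu$, so $T_f$ is mixing. By Proposition \ref{p:constr}(b), the sequence $(\nu(f^n[B]))_{n\geq0}$ does not tend to zero for any $B\subseteq X\cap Y$ of positive measure. Thus (KRC) fails for $\nu$, and (b) fails by Theorem \ref{t:kitai}.
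\end{proof}

\section{Dissipative Systems and the Optimal Rate}\label{s:diss}

The possible rates of escape are described by the following \textit{Escape Rate Condition} on a gauge $\Phi$:
\begin{enumerate}
\item[(ERC)] \quad$\displaystyle\int_t^{e^t}\frac{du}{\Phi(u)}\to0$ \quad\textit{as $t\to\infty$.}
\end{enumerate}
The upper limit may be replaced by $e^{ct}$ for any fixed $c>0$. Indeed, for $c,c'>0$ and large $t$, the interval $[t,e^{c't}]$ is covered by $[t,e^{ct}]$ and $[e^{ct},\exp(ce^{ct})]$.

We keep the notation $R_s=\exp(2^s)$ and $a_s=2^s/\Phi(2^s)$. We begin with necessity, which requires neither invertibility nor dissipativity.

\begin{theorem}\label{t:nec}
Let $T_f$ be a mixing composition operator on $L^p(\mu)$, and let $\Phi$ be a gauge. If $\cN^+(\varphi,R)=O(\Phi(\log R))$ for all $\varphi$ in a non-meagre set, then $\Phi$ satisfies \emph{(ERC)}.
\end{theorem}

\begin{proof}
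For integers $K\geq3$, the sets
\[
\mathcal{C}_K=\big\{\varphi:\card\{0\leq n\leq R:\|T_f^n\varphi\|<R\}\leq K\Phi(\log R)\text{ for all }R\geq K\big\}
\]
are closed, and their union is non-meagre. So some $\mathcal{C}_K$ contains an open ball, say with centre $\varphi_0$ and radius $\eta^{1/p}$. For the finite measure $d\tau=|\varphi_0|^pd\mu$ we obtain
\begin{equation}\label{e:ball}
\tau(E)<\eta\implies\varphi_0\chi_{X\setminus E}\in\mathcal{C}_K.
\end{equation}

Let $w_n=d(\mu\circ f^{-n})/d\mu$ and $u_n=\log w_n\in[-\infty,\infty)$. Then $\|T_f^n\varphi\|^p=\int|\varphi|^pw_n\,d\mu$. Choose $c>0$ with $\mu\circ f^{-1}\leq e^c\mu$. Applying this inequality to the sets $f^{-n}(B)$ gives
\begin{equation}\label{e:lip}
u_{n+1}\leq u_n+c\qquad\text{almost everywhere}.
\end{equation}
If $\mu(A)<\infty$ and the $B_n$ are given by (MRC), then
\[
\mu(A\cap\{u_n>0\})\leq\mu(A\setminus B_n)+\mu(f^{-n}(B_n))\to0.
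\]
Since $\tau$ is finite and $\tau\ll\mu$, it follows that
\[
\gamma_N:=\sup_{n\geq N}\tau(\{u_n>0\})\to0.
\]

Let $N$ be large, so that in particular $\gamma_N\leq\eta/2$. Consider the integers $s$ with
\begin{equation}\label{e:range}
\log(2N)\leq2^s\leq\sqrt N.
\end{equation}
All of them are large when $N$ is, and they satisfy $2N\leq R_s$. Put $H_s=\lfloor K\Phi(2^s)\rfloor+1\leq2K\Phi(2^s)$.

Suppose first that $H_s\leq N$. Let $J\subseteq[N,2N)$ consist of $H_s$ consecutive integers, and let $E=\{\max_{n\in J}u_n>2^{s-1}\}$. For every $n\in J$,
\[
\|T_f^n(\varphi_0\chi_{X\setminus E})\|^p\leq R_s^{1/2}\|\varphi_0\|^p<R_s^p.
\]
Since $H_s>K\Phi(\log R_s)$, this shows that $\varphi_0\chi_{X\setminus E}\notin\mathcal{C}_K$. So $\tau(E)\geq\eta$ by \eqref{e:ball}, and $E'=E\cap\{u_{\min J}\leq0\}$ has $\tau(E')\geq\eta/2$.

At almost every point of $E'$, the sequence $(u_n)_{n\in J}$ starts at a value at most $0$ and later exceeds $2^{s-1}$. By \eqref{e:lip}, the $\lfloor2^{s-2}/c\rfloor$ indices just before it first does so belong to $J$ and satisfy $2^{s-2}<u_n\leq2^{s-1}$. There are at least $N/(2H_s)$ disjoint choices of $J$. Therefore
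\[
\sum_{n=N}^{2N-1}\tau(\{2^{s-2}<u_n\leq2^{s-1}\})\geq\frac N{2H_s}\cdot\frac\eta2\cdot\frac{2^s}{8c}\geq\frac{\eta N}{64cK}\,a_s.
\]
The intervals $(2^{s-2},2^{s-1}]$ are disjoint, so the sum of the left sides over $s$ is at most $N\gamma_N$.

If instead $H_s>N$, then $a_s\leq2K2^s/N$. By \eqref{e:range}, these terms add up to at most $4K/\sqrt N$. Summing over all $s$ in \eqref{e:range} and using \eqref{e:cond}, we get
\[
\int_{2\log(2N)}^{\sqrt N}\frac{du}{\Phi(u)}\leq\frac{64cK}\eta\,\gamma_N+\frac{4K}{\sqrt N}\to0.
\]
For $N=\lfloor e^{t/2}/2\rfloor$ and large $t$, the range of integration contains $[t,e^{t/5}]$. This proves (ERC).
\end{proof}

An invertible system is \textit{dissipative} if the sets $f^k(W)$, $k\in\Z$, partition $X$ for some $W\in\B$. In this case each scale of our construction is felt only during an explicit range of times, and (ERC) is sufficient.

\begin{theorem}\label{t:suff}
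If a gauge $\Phi$ satisfies \emph{(ERC)}, then every invertible non-atomic dissipative system has a $\Phi$-escaping measure.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$; again $C$ denotes constants that depend only on $\theta$. Choose $m$ so that $m(f^k(W))=\frac{1-\theta}{1+\theta}\theta^{|k|}$ for all $k\in\Z$. For $r>0$ let $V_r=\bigcup_{|k|<r}f^k(W)$. If $|d|\geq2r$, then $f^d(V_r)$ is disjoint from $V_r$. Hence
\begin{equation}\label{e:tail}
m(f^d(V_r))\leq m(X\setminus V_r)\leq2\theta^r\qquad(|d|\geq2r).
\end{equation}
So (ZTC) holds with $E_n=V_{n/2}$, and we may carry out the construction of Section \ref{s:escape}. By Proposition \ref{p:constr} it suffices to verify \eqref{e:hyp}. By (ERC) and \eqref{e:cond} we have $a_s\to0$, and therefore $b_s\to0$.

For $j\in\Z$ consider the finite set $G_j=\{s\geq1:\ell_s<|j|<R_s+\ell_s\}$. If $s\notin G_j$, then $|n-j|\geq\ell_s$ for all $n\in I_s$. For $E=V_{\ell_s/4}$ we then have
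\[
\widehat{\sigma_s}(f^{-j}(E))=R_s^3\sum_{n\in I_s}\sum_{i\in\Z}\theta^{|i|}m(f^{n+i-j}(E))\leq CR_s^4\theta^{\ell_s/4}\leq CR_s^{-1}.
\]
Here we used \eqref{e:tail} for $|i|\leq\ell_s/2$, the bound $m\leq1$ for the other $i$, and \eqref{e:sizes}. Also $m(X\setminus E)\leq2R_s^{-5}$. Thus $\rho_j(\widehat{\lambda_s})\leq CR_s^{-1}$ for $s\notin G_j$. Together with Lemma \ref{l:scale}(a), this gives
\[
\sum_s\rho_j(\widehat{\lambda_s})\leq C\sum_{s\in G_j}b_s+\sum_s\min\big(\rho_j(\widehat{\lambda_s}),CR_s^{-1}\big).
\]
The right side is finite for $j=0$. Its last sum tends to zero as $|j|\to\infty$, by Lemma \ref{l:zero}(a) and dominated convergence.

If $G_j\neq\varnothing$, let $s_0$ and $s_1$ be its least and greatest elements, and put $t=2^{s_0-1}$. Then $s_0\to\infty$ as $|j|\to\infty$, and $2^{s_1}<|j|<R_{s_0}+\ell_{s_0}\leq e^{4t}$ for large $|j|$. From $b_s=a_s+b_{s-1}/2$ and \eqref{e:cond} we conclude that
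\[
\sum_{s\in G_j}b_s\leq b_{s_0-1}+2\sum_{s=s_0}^{s_1}a_s\leq b_{s_0-1}+4\int_t^{e^{4t}}\frac{du}{\Phi(u)}\to0.\qedhere
\]
\end{proof}

The translation $x\mapsto x+1$ on $\mathbb{R}$ is invertible, non-atomic and dissipative. The last two theorems therefore yield the following characterization.

\begin{theorem}\label{t:rates}
For a gauge $\Phi$ and $1\leq p<\infty$, these assertions are equivalent:
\begin{itemize}
\item[(a)] some mixing composition operator on a non-zero $L^p$-space has $\cN^+(\varphi,R)=O(\Phi(\log R))$ for every $\varphi\neq0$;
\item[(b)] every invertible non-atomic dissipative system has a $\Phi$-escaping measure;
\item[(c)] $\Phi$ satisfies \emph{(ERC)}.
\end{itemize}
\end{theorem}

\begin{remark}
(a) If $\Phi(u)=u\log u$ for large $u$, then the integral in (ERC) equals $\log t-\log\log t$ for large $t$. By Theorem \ref{t:nec}, every mixing composition operator on $L^p$ has a residual set of vectors $\varphi$ with
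\[
\limsup_{R\to\infty}\frac{\cN^+(\varphi,R)}{\log R\,\log\log R}=\infty.
\]
So the range $\alpha>1$ in \eqref{e:intro} is optimal for every system.

(b) Some gauges satisfy (ERC) although $\int_1^\infty du/\Phi(u)=\infty$. We do not know which non-dissipative systems have escaping measures for such gauges.
\end{remark}

\section{Recurrent Orbits}\label{s:odo}

On a finite measure space the constant functions are fixed by $T_f$, so the non-zero orbits cannot all escape. Kitai's Criterion can nevertheless fail there because every orbit returns to its starting point.

As in \cite{BDDD}, \cite{DGV} and \cite{BM26}, our map is an odometer. Instead of a product measure on the digits we use the law of a random lacunary series. Eigenfunctions given by infinite products, like those below, are classical in non-singular ergodic theory; see \cite{AN}. Mixing, chaos and frequent hypercyclicity already occur together for odometers in \cite{BM26}. What we add is the recurrence of all vectors.

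We need a theorem of Grivaux \cite{Gr11}, see also \cite{BM16}: \textit{Let $T$ be an operator on a complex separable infinite-dimensional Banach space. Suppose that, for every countable subset $D$ of the unit circle $\mathbb{T}$, the eigenvectors with eigenvalues in $\mathbb{T}\setminus D$ span a dense subspace. Then $T$ is frequently hypercyclic.}

\begin{theorem}\label{t:rec}
Let $X$ be the group of $2$-adic integers and $f(x)=x+1$. There is a Borel probability measure $\mu$ on $X$ such that, for every $1\leq p<\infty$, $T_f$ is an invertible operator on $L^p(\mu)$ with the following properties:
\begin{itemize}
\item[(a)] for any $\varphi_1,\ldots,\varphi_N\in L^p(\mu)$ there are integers $n_k\to\infty$ with $T_f^{n_k}\varphi_i\to\varphi_i$ and $T_f^{-n_k}\varphi_i\to\varphi_i$ for all $i$;
\item[(b)] $T_f$ and $T_f^{-1}$ are mixing, chaotic and frequently hypercyclic.
\end{itemize}
In particular, no non-zero forward or backward orbit tends to zero, and Kitai's Criterion fails.
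\end{theorem}

\begin{proof}
For $k,b\geq0$ put
\[
q_k=2^{k^2},\qquad K_b=\{2^b-1,\ldots,2^{b+1}-2\},\qquad Q_b=\{\pm q_k:k\in K_b\}.
\]
The sets $K_b$ partition $\mathbb{N}_0$, we have $\card K_b=2^b$, and $k\geq b$ for $k\in K_b$. Take independent random variables $r_b$ and $Y_{b,i}$, $b\geq0$, $i\geq1$, where $\mathbb{P}(r_b=r)=2^{-r-1}$ for $r\geq0$ and $Y_{b,i}$ is uniformly distributed on $Q_b$. The series
\[
Z=\sum_{b\geq0}\sum_{i=1}^{r_b}Y_{b,i}
\]
converges in $X$. Let $\mu$ be the law of $Z$.

We first prove boundedness and (a). Adding to $Z$ an independent, uniformly distributed element of $Q_b$ has the same effect on its law as replacing $r_b$ by $r_b+1$. Since $\mathbb{P}(r_b+1=r)\leq2\,\mathbb{P}(r_b=r)$ for all $r\geq0$, we obtain
\begin{equation}\label{e:avg}
\frac1{\card Q_b}\sum_{n\in Q_b}\mu\circ f^{-n}\leq2\mu.
\end{equation}
For $b=0$ this gives $\mu\circ f^{\pm1}\leq4\mu$. So the system is invertible, and $T_f$ and $T_f^{-1}$ are bounded. By \eqref{e:avg}, the seminorms
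\[
\Lambda_b(\varphi)=\Big(\frac1{\card Q_b}\sum_{n\in Q_b}\|T_f^n\varphi-\varphi\|^p\Big)^{1/p}
\]
satisfy $\Lambda_b(\varphi)\leq3\|\varphi\|$. A locally constant function $\varphi$ is periodic for $T_f$, with period a power of $2$, so $\Lambda_b(\varphi)=0$ for large $b$. Such functions are dense. Hence $\Lambda_b(\varphi)\to0$ for every $\varphi\in L^p(\mu)$. To obtain (a), choose for each $b$ the number $q_k$, $k\in K_b$, that minimizes
\[
\sum_{i=1}^N\big(\|T_f^{q_k}\varphi_i-\varphi_i\|^p+\|T_f^{-q_k}\varphi_i-\varphi_i\|^p\big).
\]
This minimum is at most $2\sum_i\Lambda_b(\varphi_i)^p$, which tends to zero.

Next we prove mixing. Collecting terms, write $Z=\sum_kZ_kq_k$, where $Z_k$ is the number of summands equal to $q_k$ minus the number equal to $-q_k$. For $k\in K_b$ we have $|Z_k|\leq r_b$ and $\mathbb{P}(Z_k\neq0)\leq2^{-b}\,\mathbb{E}r_b=2^{-b}$. For $h,l\in\mathbb{N}$ consider the compact sets
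\begin{align*}
X_h&=\Big\{\sum_kd_kq_k:d_k\in\Z,\ |d_k|\leq k+h\text{ for all }k\Big\},\\
X_{h,l}&=\Big\{\sum_kd_kq_k:d_k\in\Z,\ |d_k|\leq k+h\text{ for all }k,\ d_l=0\Big\}.
\end{align*}
Since $\sum_b\mathbb{P}(r_b>b+h)=2^{-h}$, we have
\begin{equation}\label{e:typ}
\mu(X_h)\geq1-2^{-h}\qquad\text{and}\qquad\liminf_{l\to\infty}\mu(X_{h,l})\geq1-2^{-h}.
\end{equation}
Fix $h$. For all large $l$,
\begin{equation}\label{e:lac}
\sum_{k<l}2(k+h)q_k<\frac{q_l}2.
\end{equation}
For large $n$ define $l=l(n)$ by $q_l/2\leq n<q_{l+1}/2$. We claim that $X_{h,l}$ and $f^{-n}(X_{h,l})$ are disjoint. Otherwise $n=\sum_kd_kq_k$ in $X$, with integers $|d_k|\leq2(k+h)$ and $d_l=0$. Then $n$ is congruent modulo $q_{l+1}$ to the integer $n'=\sum_{k<l}d_kq_k$. By \eqref{e:lac} we have $|n'|<q_l/2$, so $0<n-n'<q_{l+1}$, which is impossible.

By the claim and \eqref{e:typ}, both $X\setminus X_{h,l(n)}$ and $f^{-n}(X_{h,l(n)})$ have measure at most $2^{1-h}$ for large $n$. As $h$ is arbitrary, (ZTC) holds. Since $\mu$ is finite, Lemma \ref{l:zero} gives (MRC). So $T_f$ is mixing, and hence so is its inverse. The space $L^p(\mu)$ is separable and the locally constant functions are periodic, so both operators are chaotic. In particular, $L^p(\mu)$ is infinite-dimensional.

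It remains to prove frequent hypercyclicity. We may use complex scalars, because the real part of a frequently hypercyclic vector is frequently hypercyclic in the real space. For $\omega\in\{0,1\}^{\mathbb{N}}$ put
\[
z_\omega=\exp\Big(2\pi i\sum_{j\geq1}\frac{\omega_j}{q_j}\Big).
\]
The map $\omega\mapsto z_\omega$ is continuous and injective, and $|z_\omega^{q_k}-1|\leq4\pi q_k/q_{k+1}=2\pi4^{-k}$.

Let $[x]_l$ be the integer in $(-q_l/2,q_l/2]$ congruent to $x$ modulo $q_l$. If $x=\sum_kd_kq_k$ with $|d_k|\leq k+h$, then \eqref{e:lac} gives $[x]_l=\sum_{k<l}d_kq_k$ for large $l$. Since $\sum_k(k+h)4^{-k}<\infty$, the limit
\[
e_\omega(x)=\lim_{l\to\infty}z_\omega^{[x]_l}=\prod_{k\geq0}z_\omega^{d_kq_k}
\]
exists for each such $x$, uniformly in $\omega$. This defines a unimodular Borel function on $\bigcup_hX_h$, a set of full measure by \eqref{e:typ}. Replacing $d_0$ by $d_0+1$ shows that $e_\omega(x+1)=z_\omega e_\omega(x)$. As $\omega\to(0,0,\ldots)$ we have $e_\omega\to1$ almost everywhere, and hence in $L^p(\mu)$.

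Let $D\subseteq\mathbb{T}$ be countable, and let $\gamma$ be a continuous character of $X$. Then $\gamma e_\omega$ is an eigenvector of $T_f$ with eigenvalue $\gamma(1)z_\omega$. This eigenvalue lies in $D$ for only countably many $\omega$, while every neighbourhood of $(0,0,\ldots)$ is uncountable. So $\gamma$ is a limit of eigenvectors with eigenvalues in $\mathbb{T}\setminus D$. The characters span the locally constant functions, which are dense. By Grivaux's theorem, $T_f$ is frequently hypercyclic. The same eigenvectors serve for $T_f^{-1}$.
\end{proof}

\begin{remark}
The sequence $(n_k)$ in (a) cannot be the same for all vectors. Otherwise $\sup_k\|T_f^{n_k}\|<\infty$ by the uniform boundedness principle, whereas $\|T^n\|\to\infty$ for every mixing operator $T$ on a non-zero Banach space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson and M. Nadkarni, \emph{$L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations}, Proc. London Math. Soc. (3) 55 (1987), 538--570.

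\bibitem{BDP} F. Bayart, U. B. Darji and B. Pires, \emph{Topological transitivity and mixing of composition operators}, J. Math. Anal. Appl. 465 (2018), 125--139.

\bibitem{BMbook} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{BM16} F. Bayart and \'E. Matheron, \emph{Mixing operators and small subsets of the circle}, J. Reine Angew. Math. 715 (2016), 75--123.

\bibitem{BM26} F. Bayart and \'E. Matheron, \emph{On the dynamics of composition operators: supercyclicity, odometers and translations}, arXiv:2605.23736.

\bibitem{BDDD} D. Bongiorno, E. D'Aniello, U. B. Darji and L. Di Piazza, \emph{Linear dynamics induced by odometers}, Proc. Amer. Math. Soc. 150 (2022); arXiv:1906.11071.

\bibitem{CJ} J. Choe and H. Ju, \emph{Dynamics of composition operators on Banach space of measurable functions}, arXiv:2612.14372.

\bibitem{DS} A. I. Danilenko and C. E. Silva, \emph{Ergodic theory: nonsingular transformations}, in: Ergodic Theory, Encyclopedia of Complexity and Systems Science Series, Springer, 2023.

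\bibitem{DGV} U. B. Darji, D. Gomes and R. Var\~ao, \emph{Dynamics of composition operators induced by odometers}, arXiv:2601.19678.

\bibitem{GG} D. Gomes and K.-G. Grosse-Erdmann, \emph{Kitai's Criterion for composition operators}, arXiv:2409.09443.

\bibitem{Gr05} S. Grivaux, \emph{Hypercyclic operators, mixing operators, and the bounded steps problem}, J. Operator Theory 54 (2005), 147--168.

\bibitem{Gr11} S. Grivaux, \emph{A new class of frequently hypercyclic operators}, Indiana Univ. Math. J. 60 (2011); arXiv:1001.2026.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear chaos}, Springer, 2011.

\bibitem{Kitai} C. Kitai, \emph{Invariant closed sets for linear operators}, Ph.D. thesis, University of Toronto, 1982.

\bibitem{MP} Q. Menet and D. Papathanasiou, \emph{Dynamics of weighted shifts on $\ell^p$-sums and $c_0$-sums}, arXiv:2408.11153.

\end{thebibliography}

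\end{document}
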